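\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Differential inequalities for entropy and monotonicity of the mean entropy of convex regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S(A)=-\Tr\rho_A\log\rho_A$ be the entropy of a region $A\subset\R^d$ in a translation-invariant state of a continuous quantum system. We prove that for every convex body $K$, the entropy of the dilate $rK$ is a concave function of its volume. In particular, for $0<a<b$,
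$$
\frac{S(bK)}{|bK|}\le\frac{S(aK)}{|aK|}.
$$
This answers, for all convex shapes in all dimensions, a question of Kay and Kay, who treated boxes. The inequality can fail for star-shaped regions, and for discs it is not a consequence of the usual entropy axioms alone. We also show that entropy increases under inclusion of convex bodies and that the mean entropy converges along convex bodies of diverging inradius. Analogous results are obtained for balls in spheres and hyperbolic spaces, and for lattice systems.
\end{abstract}

\section{Introduction}\label{intro}

Consider an infinitely extended system of bosons or fermions in $\R^d$, $d\ge1$. A locally normal state assigns to each bounded measurable set $A$ a density matrix $\rho_A$ on the Fock space over $L^2(A;\mathbb C^q)$, consistently with partial traces. We assume that the state is translation invariant, and even in the case of fermions. It need not be an equilibrium state. The entropy and the mean entropy of $A$ are
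\begin{equation}\label{vN}
S(A):=-\Tr\rho_A\log\rho_A,\qquad \Sb(A):=\frac{S(A)}{|A|},
\end{equation}
where $|A|$ denotes volume.

The basic constraint on $S$ is the strong subadditivity of Lieb and Ruskai \cite{LiRu,Wehrl},
\begin{equation}\label{SSA}
S(A\cup B)+S(A\cap B)\le S(A)+S(B).
\end{equation}
It was conjectured in connection with the existence of the limiting mean entropy \cite{LaRo,ArLi},
\begin{equation}\label{limit}
s=\lim_{r\to\infty}\Sb\bigl([0,r]^d\bigr).
\end{equation}
When $d=1$, \eqref{SSA} makes the entropy of an interval a concave function of its length, and \eqref{limit} is a monotone limit.

Kay and Kay \cite{KK} studied how much of this monotonicity survives in higher dimensions. From four axioms, namely positivity, subadditivity, strong subadditivity and translation invariance, they deduced that
\begin{equation}\label{boxes}
\Sb(L)\le\Sb(K)\qquad\text{and}\qquad S(K)\le S(L)
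\end{equation}
for parallel boxes or parallelepipeds $K\subset L$. Their Question 2, first circulated in 1998, asks whether the mean entropy decreases along every increasing sequence of \emph{similar} regions in $\Z^d$ or $\R^d$. They were able to verify this for one pair of hexagons built from equilateral triangles.

Baumgartner \cite{Bau} subsequently introduced a partial order of sets along which the mean entropy decreases, and applied it to certain sequences of lattice octagons. Araki and Moriya \cite{ArMo} carried these results over to lattice fermions. Casini \cite{Cas} analysed the consequences of \eqref{SSA} for polyhedra, and pointed out that curved boundaries would require a continuity condition. Hartman and Afkhami-Jeddi \cite{HA} gave a physical argument, for large regions, that the entropy of a convex region grows with its size. For the Lorentz-invariant vacuum in two space dimensions, Casini and Huerta \cite{CH} used boosts to derive
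\begin{equation}\label{CHineq}
\frac{d^2}{dr^2}S(B_r)\le0
\end{equation}
for discs $B_r$. This cannot hold for states with $s>0$. For general states, we know of no earlier proof that the mean entropy decreases even for discs.

It will be shown below that the question has a positive answer for every convex body $K\subset\R^d$. This follows from the differential inequality
\begin{equation}\label{introineq}
r\,\frac{d^2}{dr^2}S(rK)\le(d-1)\,\frac{d}{dr}S(rK),
\end{equation}
which is the $d$-dimensional form of concavity for intervals. Section \ref{bounds} extends the second inequality in \eqref{boxes} and the limit \eqref{limit} to convex bodies, and treats curved spaces and lattices. Section \ref{comparison} shows that \eqref{introineq} cannot be improved, and that without convexity the answer is negative.

Our proof combines the chain rule, in the form used for random fields \cite{Fol}, with a Lipschitz regularization of Moreau--Yosida type. The regularization relies on lower semicontinuity, which is absent from the axioms of \cite{KK} but holds for every locally normal state. With it, $S$ has nearly the same properties as the generalized perimeters of Chambolle, Morini and Ponsiglione \cite{CMP}. The comparison of conditional entropies below is akin to their comparison of curvatures at points where nested sets touch.

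\section{Difference and differential inequalities for the entropy of dilates}\label{main}

By an \emph{entropy function} we mean a translation-invariant map $S$ from bounded measurable subsets of $\R^d$ to $[0,\infty]$ that satisfies $S(\emptyset)=0$, \eqref{SSA}, and
\begin{equation}\label{lsc}
S(A)\le\liminf_{n\to\infty}S(A_n)
\end{equation}
whenever the sets $A_n$ lie in a fixed bounded set and $|A_n\sd A|\to0$. By \eqref{lsc}, sets that differ by a null set have the same entropy. A \emph{convex body} is a compact convex set with nonempty interior. We write $S_K(r):=S(rK)$.

\begin{theorem}\label{thm:main}
Let $S$ be an entropy function, for instance \eqref{vN}, and let $K$ be a convex body. Then either $S_K(r)=\infty$ for all $r>0$, or $S_K$ is finite and
$$
F(V):=S_K(V^{1/d})
$$
is concave on $[0,\infty)$. In the second case, for $0\le a<b$ and $\lambda\ge1$,
\begin{equation}\label{difference}
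S_K(\lambda b)-S_K(\lambda a)\le\lambda^d\bigl(S_K(b)-S_K(a)\bigr);
\end{equation}
in the sense of distributions on $(0,\infty)$,
\begin{equation}\label{differential}
rS_K''\le(d-1)S_K',\qquad 0\le rS_K'\le d\,S_K;
\end{equation}
and the mean entropy $\Sb(rK)$ is a nonincreasing function of $r$.
\end{theorem}

\begin{remarks}\label{rk}\leavevmode
\begin{enumerate}
\item It suffices to prove that $F$ is concave as a function with values in $[0,\infty]$. If such a function is infinite at one point, it is infinite on all of $(0,\infty)$. If it is finite, it is nondecreasing, because it is bounded below on a half-line, and $F(V)/V$ is nonincreasing, because $F(0)=0$. The displayed inequalities restate these facts and concavity in terms of $r$.
\item When translations are the only symmetries, we take ``similar'' to mean related by a dilation and a translation. If the state is invariant under all isometries, the theorem applies to similar bodies in any position.
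\item Inequality \eqref{difference} has the form of Kneser's inequality for the volume of parallel sets \cite{Kne,Sta}.
\item For a quasi-free Fermi gas with integrable momentum distribution $0\le w\le1$,
$$
S(A)=\Tr\eta\bigl(1_A\,w(-i\nabla)\,1_A\bigr),\qquad \eta(t)=-t\log t-(1-t)\log(1-t).
$$
The theorem thus contains a concavity property of traces of truncated Wiener--Hopf operators.
\end{enumerate}
\end{remarks}

Two lemmas are needed. The first places quantum states within the scope of the theorem, and the second reduces it to the case of a Lipschitz continuous $S$.

\begin{lemma}\label{lem:fock}
The function $S$ in \eqref{vN} is an entropy function.
\end{lemma}

\begin{proof}
Inequality \eqref{SSA} holds on separable Hilbert spaces, with infinite values allowed \cite{LiRu}. For fermions one orders the tensor factors as $A\setminus B$, $A\cap B$, $B\setminus A$. For an even state, the reduced density matrices on consecutive factors are then the fermionic ones. Only \eqref{lsc} remains to be checked.

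Fix a bounded set $Q$, put $\mathfrak h=L^2(Q;\mathbb C^q)$, and let $\mathcal F(\mathfrak h)$ be its Fock space. For $A\subset Q$, second quantization of $f\mapsto 1_Af\oplus1_{Q\setminus A}f$ gives an isometry
$$
U_A:\mathcal F(\mathfrak h)\to\mathcal F(\mathfrak h\oplus\mathfrak h)\cong\mathcal F(\mathfrak h)\otimes\mathcal F(\mathfrak h).
$$
The partial trace $\Tr_2(U_A\rho_QU_A^*)$ is $\rho_A$, extended by zero to $\mathcal F(\mathfrak h)$. If $|A_n\sd A|\to0$, then $U_{A_n}\to U_A$ strongly, so these partial traces converge in trace norm. The von Neumann entropy is lower semicontinuous in that norm \cite{Wehrl}.
\end{proof}

\begin{lemma}\label{lem:reg}
For an entropy function $S$ and $M>0$, let
$$
S^M(A):=\inf_B\bigl\{S(B)+M|A\sd B|\bigr\},
$$
the infimum being over bounded measurable sets. Then $S^M$ is a finite entropy function,
\begin{equation}\label{Lip}
|S^M(A)-S^M(A')|\le M|A\sd A'|,
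\end{equation}
and $S^M(A)$ increases to $S(A)$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Translation invariance, monotonicity in $M$, the bounds $0\le S^M(A)\le\min\{S(A),M|A|\}$, and \eqref{Lip} follow from the definition. A pointwise comparison of indicator functions gives
\begin{equation}\label{sort}
|(A\cup A')\sd(B\cup B')|+|(A\cap A')\sd(B\cap B')|\le|A\sd B|+|A'\sd B'|.
\end{equation}
Multiply \eqref{sort} by $M$, add \eqref{SSA} for $B$ and $B'$, and take the infimum over $B,B'$. The result is \eqref{SSA} for $S^M$.

Let $c:=\lim_MS^M(A)$. We must show that $S(A)\le c$, and may assume $c<\infty$. Choose $B_n$ with
$$
S(B_n)+n\delta_n\le c+\frac1n,\qquad \delta_n:=|A\sd B_n|.
$$
Then $\delta_n\to0$. The sets $B_n$ need not be uniformly bounded, so \eqref{lsc} does not apply to them directly. However, \eqref{SSA}, $S\ge S^M$ and \eqref{Lip} give
$$
2c+\frac1n+\frac1m\ge S(B_n\cap B_m)+S^M(A)-M(\delta_n+\delta_m).
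$$
As $m\to\infty$, $B_n\cap B_m$ tends to $B_n\cap A$ within $B_n$. As $n\to\infty$, $B_n\cap A$ tends to $A$ within $A$. Using \eqref{lsc} twice, we get $2c\ge S(A)+S^M(A)$. Now let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Concavity passes to increasing limits. By Lemma \ref{lem:reg} we may therefore assume that $S$ itself is finite and satisfies \eqref{Lip}.

It is then enough to prove \eqref{difference}. Indeed, $F$ is Lipschitz, and \eqref{difference} says that
$$
F(\mu V')-F(\mu V)\le\mu\bigl(F(V')-F(V)\bigr)\qquad(V<V',\ \mu\ge1).
$$
Hence $F'$ is nonincreasing on the set where it exists, and $F$ is concave. By \eqref{Lip} and translation invariance, we may also assume that $K$ is a polytope with the origin in its interior. Thus
$$
rK=\{x:\varphi(x)\le r\},\qquad\varphi=\max_j\ell_j,
$$
for finitely many distinct linear forms $\ell_j$.

\smallskip\noindent
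\emph{Step 1: conditional entropy.} For $\eps>0$ and $p\in\eps\Z^d$, let $C_p=p+[0,\eps)^d$. For a finite set $Y\subset\eps\Z^d$ write $S[Y]:=S(\bigcup_{p\in Y}C_p)$. If $0\notin Y$, put
\begin{equation}\label{h}
h(Y):=S[Y\cup\{0\}]-S[Y].
\end{equation}
By \eqref{Lip}, $|h|\le M\eps^d$. By \eqref{SSA}, applied to $Y\cup\{0\}$ and $Y'$,
\begin{equation}\label{hmono}
h(Y')\le h(Y)\qquad\text{if } Y\subset Y'\not\ni0.
\end{equation}

\smallskip\noindent
\emph{Step 2: an entropy density.} Order $\eps\Z^d$ by the value of $\varphi$, breaking ties lexicographically, and denote this order by $\prec$. Each set
$$
Y_p:=\{v\in\eps\Z^d:p+v\prec p\}
$$
is finite. The lattice points of $rK$ form an initial segment of the order. Adding them one at a time and using translation invariance, we find
$$
S[rK\cap\eps\Z^d]=\sum_{\varphi(p)\le r}h(Y_p).
$$
Define $\sigma_\eps(x):=\eps^{-d}h(Y_p)$ for $x\in C_p$, so that $|\sigma_\eps|\le M$. The union of the cells $C_p$ with $\varphi(p)\le r$ differs from $rK$ by a set of measure $O(\eps)$. Therefore
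\begin{equation}\label{density}
S_K(r)=\lim_{\eps\to0}\int_{rK}\sigma_\eps(x)\,dx\qquad\text{for every }r\ge0.
\end{equation}

\smallskip\noindent
\emph{Step 3: the density decreases along rays.} Fix $\lambda>1$. For almost every $x$, the maximum defining $\varphi(x)$ is attained at a single index $i$. Fix such an $x$, and let $p,p'$ be the lattice points with $x\in C_p$ and $\lambda x\in C_{p'}$. As $\eps\to0$, we have $p\to x$ and $p'\to\lambda x$. So for all small $\eps$,
$$
(\ell_i-\ell_j)(p')\ge(\ell_i-\ell_j)(p)\ge0\qquad\text{for all }j.
$$
In particular $\varphi(p)=\ell_i(p)$ and $\varphi(p')=\ell_i(p')$. It follows that, for every $v$,
\begin{align*}
\varphi(p'+v)-\varphi(p')&=\max_j\bigl\{\ell_j(v)-(\ell_i-\ell_j)(p')\bigr\}\\
&\le\max_j\bigl\{\ell_j(v)-(\ell_i-\ell_j)(p)\bigr\}=\varphi(p+v)-\varphi(p).
\end{align*}
Since the lexicographic order is translation invariant, this implies $Y_p\subset Y_{p'}$. By \eqref{hmono}, $\sigma_\eps(\lambda x)\le\sigma_\eps(x)$ for all small $\eps$.

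The positive part of $\sigma_\eps(\lambda x)-\sigma_\eps(x)$ is thus bounded by $2M$ and tends to zero almost everywhere. Dominated convergence gives
$$
\limsup_{\eps\to0}\int_{bK\setminus aK}\bigl(\sigma_\eps(\lambda x)-\sigma_\eps(x)\bigr)\,dx\le0.
$$
By \eqref{density} and a change of variables, this is \eqref{difference}.
\end{proof}

Convexity enters in Step 3. A convex body that is enlarged about one of its boundary points contains the original body. A cell added at that point is therefore conditioned on more of the system, and contributes less entropy.

\section{Universal bounds for mean entropies}\label{bounds}

To compare regions of different shapes, and to work in spaces without dilations, we use an averaged form of \eqref{SSA}. It expresses the known convexity of the Lov\'asz extension of a submodular function \cite{Lov,CMP}. We include the short proof.

\begin{lemma}\label{lem:avg}
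Let $S$ satisfy \eqref{SSA} and the Lipschitz bound \eqref{Lip}. Let $B_\omega$ be a jointly measurable random subset of a fixed bounded set, and let $f(x)$ be the probability that $x\in B_\omega$. Then
\begin{equation}\label{avg}
\int_0^1S(\{f>t\})\,dt\le\sup_\omega S(B_\omega).
\end{equation}
\end{lemma}

\begin{proof}
Take $n$ sets $B_1,\dots,B_n$ from the family, and let $f_n=\frac1n\sum_k1_{B_k}$. Replacing two of them by their union and intersection preserves $f_n$ and does not increase $\sum_kS(B_k)$. At each point, this operation sorts two of the numbers $1_{B_k}(x)$. A fixed finite sequence of such operations sorts all of them, and so produces the sets $\{nf_n\ge k\}$, $k=1,\dots,n$. This proves \eqref{avg} for $f_n$.

If the $B_k$ are sampled independently, the expectation of $\|f_n-f\|_1$ tends to zero. The claim follows from \eqref{Lip} and the identity
$$
\int_0^1|\{f_n>t\}\sd\{f>t\}|\,dt=\|f_n-f\|_1.
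$$
\end{proof}

\begin{theorem}\label{thm:nested}
Let $S$ be an entropy function, and let $K,L$ be convex bodies. Then
\begin{equation}\label{incr}
S(K)\le S(L)\qquad\text{if }K\subset L.
\end{equation}
For arbitrary $K$ and $L$, with $L-K:=\{y-x:y\in L,\ x\in K\}$,
\begin{equation}\label{ratio}
\Sb(L)\le\frac{|L-K|}{|L|}\,\Sb(K).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:reg} we may assume \eqref{Lip}. In the notation \eqref{h}, we first claim that
\begin{equation}\label{hpos}
h(Y)\ge0\qquad\text{if }0\notin\conv Y.
\end{equation}
Choose a linear form that is negative on $Y$. After a small perturbation it is also injective on $\eps\Z^d$. Use it to order the points of a lattice cube $Q_N$ with $N^d$ points. For all but $O(N^{d-1})$ of the points $p$, the set $p+Y$ consists of predecessors of $p$ in $Q_N$. The chain rule and \eqref{hmono} give
$$
0\le S[Q_N]\le N^dh(Y)+O(N^{d-1}),
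$$
and \eqref{hpos} follows as $N\to\infty$.

Now let $K\subset L$ be compact convex sets, possibly with empty interior. A finite set $X\subset\eps\Z^d$ that strictly contains $K\cap\eps\Z^d$ is not contained in $K$, so $\conv X$ has a vertex $p\notin K$. By \eqref{hpos}, $S[X\setminus\{p\}]\le S[X]$. Removing such vertices one by one gives $S[K\cap\eps\Z^d]\le S[L\cap\eps\Z^d]$. Letting $\eps\to0$ proves \eqref{incr}.

For \eqref{ratio} we use a covering argument of Shearer type \cite{CGFS}. Apply Lemma \ref{lem:avg} to $B_z=(K+z)\cap L$, with $z$ uniformly distributed in $L-K$. Then $f=|K|\,|L-K|^{-1}1_L$, and $S(B_z)\le S(K)$ by what was just proved. Hence $|K|\,S(L)\le|L-K|\,S(K)$.
\end{proof}

\begin{corollary}\label{cor:limit}
The number $s$ in \eqref{limit} is the infimum of $\Sb$ over all convex bodies, and $\Sb(L_n)\to s$ for every sequence of convex bodies whose inradii tend to infinity. In particular, $\Sb(rK)$ decreases to $s$ for every convex body $K$.
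\end{corollary}

\begin{proof}
If $K$ lies in a ball of radius $R$ and $L$ contains a ball of radius $r$, then $L-K$ lies in a translate of $(1+R/r)L$. By \eqref{ratio},
$$
\Sb(L)\le\Bigl(1+\frac Rr\Bigr)^d\,\Sb(K).
$$
Thus $\limsup_n\Sb(L_n)\le\inf_K\Sb(K)$, while each $\Sb(L_n)$ is at least this infimum. Taking cubes for $L_n$ identifies the infimum with $s$.
\end{proof}

\begin{remark}
The Rogers--Shephard inequality $|L-L|\le\binom{2d}{d}|L|$ \cite{RS} and \eqref{ratio} give $\Sb(L)\le\binom{2d}{d}\Sb(K)$ for all convex bodies $K\subset L$. We shall see that the constant cannot be replaced by $1$.
\end{remark}

Kay and Kay also raised the question of monotonicity on other homogeneous spaces. On the unit sphere or on hyperbolic space, we define an entropy function as before, with orientation-preserving isometries in place of translations. Lemmas \ref{lem:fock}, \ref{lem:reg} and \ref{lem:avg} hold there with the same proofs.

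\begin{theorem}\label{thm:curved}
Let $S$ be an entropy function on the sphere or the hyperbolic space of dimension $d\ge2$. Then the entropy of a geodesic ball is a concave function of its volume, with values in $[0,\infty]$. Consequently the mean entropy of a ball is nonincreasing in its radius.
\end{theorem}

\begin{proof}
Again we may assume \eqref{Lip}. Let $F(V)$ be the entropy of a ball of volume $V$, and let $V_r$ be the volume of a ball of radius $r$. The function $F$ is Lipschitz. It suffices to show that $F'(V_b)\le F'(V_a)$ whenever both derivatives exist and $0<a<b$, with $b<\pi$ on the sphere.

Let $B$ be the closed ball of radius $b$ about $o$. Let $A$ be the closed ball of radius $a$ about a point $y$ on a fixed geodesic from $o$, with $\dist(o,y)=b-a+\delta$. For small $\delta>0$ the cap $A\setminus B$ has volume $c>0$. As $\delta\to0$, it shrinks to the point $x_0$ at distance $b$ along the geodesic.

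Near $x_0$, the gradients of $\dist(\cdot,o)$ and $\dist(\cdot,y)$ have positive inner product. So a point of the cap that moves towards $o$ stays in $A$ until it enters $B$, and a point of the cap that moves away from $y$ stays outside $B$ until it leaves $A$. Both motions have length at most $\delta$. Thus $A\cup B$ is star-shaped about $o$, and $A\cap B$ is star-shaped about $y$.

We now average over rotated copies, a device also used in \cite{CH}. Apply Lemma \ref{lem:avg} to random rotations of $A\cup B$ about $o$. The function $f$ is radial and nonincreasing. Its level sets are balls with volumes $V(t)\in[V_b,V_{b+\delta}]$, and $\int_0^1(V(t)-V_b)\,dt=c$. Hence, as $\delta\to0$,
$$
S(A\cup B)\ge\int_0^1F(V(t))\,dt=F(V_b)+c\bigl(F'(V_b)+o(1)\bigr).
$$
Rotating $A\cap B$ about $y$ produces balls with radii in $[a-\delta,a]$, and in the same way
$$
S(A\cap B)\ge F(V_a)-c\bigl(F'(V_a)+o(1)\bigr).
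$$
By \eqref{SSA}, the left sides add up to at most $F(V_a)+F(V_b)$. Divide by $c$ and let $\delta\to0$.
\end{proof}

In hyperbolic space the mean entropy of balls therefore has a limit, although the boundary layer of a large ball carries a fixed fraction of its volume.

We finish this section with lattice systems. Let $S$ now be the entropy of a translation-invariant classical or quantum spin system on $\Z^d$, with $q<\infty$ states per site. It satisfies \eqref{SSA}, and adding one site changes it by at most $\log q$ \cite{ArLi}. Volume is replaced by the number of sites.

\begin{corollary}\label{cor:lattice}
For every convex body $K\subset\R^d$,
\begin{equation}\label{latticeavg}
\frac1{|rK|}\int_{[0,1]^d}S\bigl((rK+z)\cap\Z^d\bigr)\,dz
\end{equation}
is nonincreasing in $r>0$. For the simplices
$$
T_n=\{x\in\Z^d:x_i\ge0,\ x_1+\dots+x_d\le n\}
$$
no averaging is needed: $\Sb(T_{n+1})\le\Sb(T_n)$ for all $n\ge0$.
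\end{corollary}

\begin{proof}
The function $A\mapsto\int_{[0,1]^d}S((A+z)\cap\Z^d)\,dz$ satisfies \eqref{SSA}, and \eqref{Lip} with $M=\log q$. It is translation invariant because the integrand is periodic in $z$. The first claim is Theorem \ref{thm:main} for this function.

For the second, define $h$ as in \eqref{h}, and let $h_n(x)$ be its value on the lexicographically negative part of $T_n-x$. Then $S(T_n)=\sum_{x\in T_n}h_n(x)$. Let $e_1,\dots,e_d$ be the standard basis, and put $e_0=0$ and $x_0=n-\sum_{i\ge1}x_i$. Since $T_n+e_i\subset T_{n+1}$, \eqref{hmono} gives $h_n(x)\ge h_{n+1}(x+e_i)$. Therefore
$$
S(T_n)\ge\sum_{x\in T_n}\sum_{i=0}^d\frac{x_i+1}{n+d+1}\,h_{n+1}(x+e_i)=\frac{n+1}{n+d+1}\,S(T_{n+1}).
$$
The last factor equals $|T_n|/|T_{n+1}|$.
\end{proof}

\section{Comparison of hypotheses and bounds}\label{comparison}

The examples in this section mark the limits of Theorem \ref{thm:main}. Table \ref{tab} sets the outcome beside the earlier results.

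\medskip\noindent
\emph{Concavity in the volume is optimal.} If $F\ge0$ is concave on $[0,\infty)$ and $F(0)=0$, then $S(A)=F(|A|)$ is an entropy function. So for each $K$, Theorem \ref{thm:main} describes exactly which functions $S_K$ can arise from entropy functions.

\medskip\noindent
\emph{The four axioms do not suffice.} Consider plane regions bounded by finitely many segments and circular arcs, modulo null sets. Let $S(A)$ be the total length of those boundary arcs of $A$ that have radius $1$. This function is nonnegative and invariant under isometries. It satisfies \eqref{SSA}, since across any arc the absolute jumps of $1_{A\cup B}$ and $1_{A\cap B}$ add up to at most those of $1_A$ and $1_B$. Yet
$$
S(B_1)=2\pi,\qquad S(B_r)=0\quad(r\ne1).
$$
Both inequalities in \eqref{boxes} fail for discs. No argument based only on the four axioms can therefore prove them, and some hypothesis such as \eqref{lsc} is necessary.

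\medskip
The next two examples use the entropy function
\begin{equation}\label{pair}
S(A)=|A\cup(A+v)|=2|A|-|A\cap(A+v)|,\qquad v\in\Z^2.
\end{equation}
It is a scaling limit of entropies of spin systems. Take independent fair bits $\xi_x$, $x\in\Z^2$, and let the spin at $x$ be $(\xi_x,\xi_{x+nv})$. A finite set $Y$ then has entropy $|Y\cup(Y+nv)|\log2$. For $Y=nA\cap\Z^2$ with $A$ polygonal, this is asymptotic to $n^2\log2$ times \eqref{pair}. The strict inequalities below therefore also hold in these lattice states when $n$ is large.

\medskip\noindent
\emph{Convexity cannot be weakened to star-shapedness.} Let $v=(4,0)$ and
$$
A=\{(x,y):0\le y\le1,\ 2y\le|x|\le3y\}.
$$
The sets $rA$ are similar and increase with $r$, and $|rA|=r^2$. For $1\le r\le4$,
$$
|rA\cap(rA+v)|=\int_{2/3}^1\bigl(y-|4-5y|\bigr)\,dy=\frac2{15}.
$$
Thus $\Sb(rA)=2-2/(15r^2)$ is strictly increasing on $[1,4]$. For unrestricted shapes, the question of Kay and Kay has a negative answer.

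\medskip\noindent
\emph{Similarity cannot be weakened to inclusion.} Let $v=(1,0)$ and $K=[0,2]\times[0,1]$, and let $L$ be the convex hull of $K$ and $(1,2)$. Then
$$
\Sb(K)=\frac32<\frac{19}{12}=\Sb(L).
$$

\medskip\noindent
\emph{The average in \eqref{latticeavg} cannot be omitted.} Let $P$ be the Reeve tetrahedron \cite{Ree} with vertices $0$, $e_1$, $e_2$ and $(1,1,4)$. Its only lattice points are its vertices. The lattice points of $2P$ are the ten sums of two vertices of $P$, together with $(1,1,k)$ for $k=1,2,3$. Take four independent fair bits, and let the spin at $x\in\Z^3$ be the one indexed by $x_3\bmod4$. Then
$$
\Sb(P\cap\Z^3)=\frac14\log2<\frac4{13}\log2=\Sb(2P\cap\Z^3).
$$

\begin{table}[ht]
\centering
\caption{Does the mean entropy always decrease along the given family?}\label{tab}
\smallskip
\begin{tabular}{|l|c|l|}
\hline
Family of regions & Answer & Source\\
\hline
Nested parallel boxes & yes & \cite{KK}\\
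Certain sequences of lattice octagons & yes & \cite{Bau}\\
Dilates of any convex body in $\R^d$ & yes & Theorem \ref{thm:main}\\
Balls in spheres and hyperbolic spaces & yes & Theorem \ref{thm:curved}\\
Standard simplices in $\Z^d$ & yes & Corollary \ref{cor:lattice}\\
Dilates of a star-shaped set & no & Section \ref{comparison}\\
Nested convex bodies & no & Section \ref{comparison}\\
Integer dilates of a lattice polytope in $\Z^3$ & no & Section \ref{comparison}\\
\hline
\end{tabular}
\end{table}

We have not decided whether the average in \eqref{latticeavg} can be omitted for integer dilates of every convex lattice polygon in $\Z^2$. Nor have we classified the nonconvex shapes whose mean entropy decreases in every state.

\end{document}
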